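\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\ext}{\mathrm{ex}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\title{Rooted trees and the subdivision conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The subdivision conjecture of Kang, Kim and Liu states that if a bipartite graph has extremal number $O(n^{1+\alpha})$, then the graph obtained by subdividing each of its edges once has extremal number $O(n^{1+\alpha/2})$. We do not resolve this conjecture, but we prove its analogue for the finite families which Bukh and Conlon associated to rooted trees, with no restriction on the tree. More generally, for every even $k$, replacing each edge by a path of length $k$ turns the bound $O(n^{1+\alpha})$ for such a family into $O(n^{1+\alpha/k})$. For large powers of balanced trees, this is tight up to the constant.
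\end{abstract}

\section{Introduction}

Given a family of graphs $\cH$, the \emph{extremal number} $\ext(n,\cH)$ is the largest number of edges in an $n$-vertex graph with no subgraph in $\cH$. For a graph $H$, we write $H^{(k)}$ for the graph obtained by replacing the edges of $H$ with internally disjoint paths of length $k$ and we set $\cH^{(k)}:=\{H^{(k)}:H\in\cH\}$. The \emph{subdivision conjecture} of Kang, Kim and Liu~\cite{KKL} asserts that, for every bipartite graph $H$ and every $\alpha>0$,
\begin{align}\label{eq:KKL}
\ext(n,H)=O(n^{1+\alpha})\quad\Longrightarrow\quad \ext(n,H^{(2)})=O(n^{1+\alpha/2}).
\end{align}
It was proposed as a route to the rational exponents conjecture of Erd\H{o}s and Simonovits. That conjecture has since been proved by other means, but~\eqref{eq:KKL} remains open (see~\cite[Conjecture~4.2]{Rational}).

The exponent in~\eqref{eq:KKL} is easy to explain. If $G$ has degrees around $n^{\alpha/2}$, then we expect the graph joining the ends of its paths of length two to have degrees around $n^{\alpha}$ and so to contain $H$. The difficulty is that several edges of this copy of $H$ may come from the same middle vertex. Indeed, the whole copy may lie in a single neighbourhood. This difficulty has been overcome only for particular graphs. For instance, Conlon, Janzer and Lee~\cite{CJL} showed that $\ext(n,K_{s,t}^{(k)})=O(n^{1+\frac{s-1}{sk}})$ for $k=2$, a result which was extended to $k=3,4$ by Jiang and Qiu~\cite{JQ20} and to all $k$ by Janzer~\cite{J20}. Related results for other subdivisions appear in~\cite{J21,JQ23}.

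We will be concerned with a class of forbidden families introduced by Bukh and Conlon~\cite{BC}. A \emph{rooted tree} is a tree $T$ together with an independent set $R$ of \emph{roots}, where we always assume that $|R|\geq2$. If $T$ has $a$ unrooted vertices and $b$ edges, we set
\[
\alpha(T):=1-\frac ab=\frac{|R|-1}{b},
\]
so that $0<\alpha(T)<1$. The \emph{power} $\cT^p$ is the finite family of all graphs which are unions of $p$ distinct labelled copies of $T$ that agree on $R$. Counting copies of $T$ shows that $\ext(n,\cT^p)=O(n^{1+\alpha(T)})$. Bukh and Conlon proved a matching lower bound for $p$ sufficiently large whenever $T$ is \emph{balanced}, meaning that every set $X$ of unrooted vertices is incident with at least $\frac ba|X|$ edges. They also showed that every rational number in $(0,1)$ equals $\alpha(T)$ for some balanced $T$.

Our main result is that~\eqref{eq:KKL}, with $\alpha=\alpha(T)$, holds for all of these families.

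\begin{theorem}\label{thm:main}
For any rooted tree $T$, any positive integer $p$ and any even $k\geq2$,
\[
\ext\big(n,(\cT^p)^{(k)}\big)=O\big(n^{1+\alpha(T)/k}\big).
\]
\end{theorem}

This does not follow by applying the counting bound to the rooted tree $T^{(k)}$. Counting gives $p$ copies of $T^{(k)}$ with the same roots, but these copies may separate partway along a subdivided edge, in which case their union need not contain the subdivision of any member of $\cT^p$. The content of Theorem~\ref{thm:main} is that the copies can be made to separate only at the original vertices of $T$.

In fact, only a few members of $\cT^p$ are needed. Say that a \emph{patch} in a rooted tree is a non-empty set of unrooted vertices which induces a connected subgraph. For a patch $U$ in $T$, let $T_U^p$ be the union of $p$ copies of $T$ which agree outside $U$ and are pairwise disjoint on $U$. Let $\cP(T,p)\subseteq\cT^p$ be the family of all such graphs. Theorem~\ref{thm:main} is then a consequence of the following statement.

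\begin{theorem}\label{thm:patch}
For any rooted tree $T$, any positive integer $p$ and any even $k\geq2$,
\[
\ext\big(n,\cP(T,p)^{(k)}\big)=O\big(n^{1+\alpha(T)/k}\big).
\]
\end{theorem}

When $T$ is a star rooted at its $s$ leaves, $\cP(T,p)$ consists of $K_{s,p}$ alone, so we recover the even case of Janzer's theorem. For balanced trees, the lower bound of Bukh and Conlon shows that our bound cannot be improved.

\begin{corollary}\label{cor:tight}
For any balanced rooted tree $T$ and any even $k\geq 2$, there exists $p_0$ such that, for all $p\geq p_0$,
\[
\ext(n,\cT^p)=\Theta\big(n^{1+\alpha(T)}\big)\qquad\text{and}\qquad \ext\big(n,(\cT^p)^{(k)}\big)=\Theta\big(n^{1+\alpha(T)/k}\big).
\]
\end{corollary}

We stress that these are statements about finite families and so fall short of~\eqref{eq:KKL}, which concerns a single graph.

The proof builds on two earlier ideas. The recursive classification of subgraphs as light or heavy in Section~\ref{sec:flex} comes from Conlon, Janzer and Lee~\cite{CJL} and was developed further in~\cite{J20,JQ20}, while a related framework for general rooted trees is due to Jiang, Jiang and Ma~\cite{JJM}. The method used to lengthen paths in Section~\ref{sec:length} is Janzer's~\cite{J20}, who used it for spiders (see also~\cite{JQ23}). Our contribution is to run these arguments on arbitrary subtrees of $T^{(k)}$ and to show that every heavy subtree, whatever its shape, leads to a member of $\cP(T,p)^{(k)}$.

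\section{Flexible families}\label{sec:flex}

From now on, we fix a rooted tree $T$ with root set $R$ and $b$ edges and write $\alpha:=\alpha(T)$. We regard $S:=T^{(k)}$ as a rooted tree with the same root set and let $s:={\rm v}(S)=kb+1$.

For a patch $U$ in $S$, let $\partial U$ be the set of vertices outside $U$ with a neighbour in $U$. Let $S_U$ be the subtree of $S$ induced on $U\cup\partial U$ and let $e_U$ be its number of edges. Since $S$ is a tree and $U$ is connected, each $z\in\partial U$ is a leaf of $S_U$. We denote its unique neighbour in $U$ by $z^-$.

An \emph{embedding} is an injective homomorphism. We say that a non-empty family $\cF$ of embeddings of $S_U$ into a graph $G$ is \emph{$M$-flexible} if, for every $\varphi\in\cF$,
\begin{enumerate}
\item[(F1)] for each $z\in\partial U$, at least $M$ members of $\cF$ agree with $\varphi$ on every vertex other than $z$;
\item[(F2)] there are $\psi_1,\dots,\psi_M\in\cF$ which agree with $\varphi$ on $\partial U$ and for which $\psi_1(U),\dots,\psi_M(U)$ are pairwise disjoint.
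\end{enumerate}
In other words, we can move any one boundary vertex while keeping everything else fixed and we can move the whole patch while keeping the boundary fixed. The aim of this section is to find a flexible family which contains a positive proportion of all embeddings of some $S_U$.

\begin{proposition}\label{prop:flex}
For any $K\geq1$ and any positive integer $M$, there exist $c,L,C_0>0$ such that the following holds. Let $G$ be an $n$-vertex graph with all degrees between $\delta$ and $K\delta$, where $\delta\geq C_0n^{\alpha/k}$. Then there are a patch $U$ in $S$ and an $M$-flexible family $\cF$ of embeddings of $S_U$ into $G$ such that $|\cF|\geq cn\delta^{e_U}$ and
\begin{enumerate}
\item[{\rm(F3)}] for each $u\in U$, at most $L$ members of $\cF$ have any given restriction to $\partial U\cup\{u\}$.
\end{enumerate}
\end{proposition}

\begin{proof}[\bf{Proof}]
Let $L_0:=1$ and $L_i:=4Ms^2L_{i-1}^s$ for $i\geq1$. We classify the embeddings of each $S_U$ by induction on $|U|$. An embedding of $S_U$ is \emph{admissible} if its restriction to $S_{U'}$ is light for every patch $U'\subsetneq U$. An admissible embedding is \emph{light} if fewer than $L_{|U|}$ admissible embeddings of $S_U$ agree with it on $\partial U$ and \emph{heavy} otherwise.

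If $u\in U$, then every component $U'$ of $U\setminus\{u\}$ is a patch with $\partial U'\subseteq\partial U\cup\{u\}$. An admissible embedding of $S_U$ is light on each of these components, so
\begin{align}\label{eq:pin}
\text{at most $L_{|U|-1}^s$ admissible embeddings of $S_U$ have a given restriction to $\partial U\cup\{u\}$.}
\end{align}

We first find a patch with many heavy embeddings. Taking $C_0\geq2s$, we see that there are at least $n(\delta/2)^{s-1}$ embeddings of $S$ into $G$. Since the components of $S-R$ are patches whose boundaries lie in $R$, at most $L_s^sn^{|R|}$ of these embeddings are light on every $S_U$. But
\[
n\delta^{s-1}\geq C_0^{kb}\,n^{1+\alpha b}=C_0^{kb}\,n^{|R|},
\]
so, for $C_0$ sufficiently large, at least $2^{-s}n\delta^{s-1}$ embeddings of $S$ fail to be light on some $S_U$. For each of them, the restriction to $S_U$ is heavy when $U$ is a minimal patch with this property. There are fewer than $2^s$ patches and each embedding of $S_U$ extends to at most $(K\delta)^{s-1-e_U}$ embeddings of $S$. Hence, there is a patch $U$ for which the family $\cF_0$ of heavy embeddings of $S_U$ satisfies
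\[
|\cF_0|\geq(4K)^{-s}n\delta^{e_U}.
\]

Partition $\cF_0$ into \emph{classes} according to the restriction to $\partial U$. By the definition of heaviness, each class has at least $L_{|U|}$ members. Starting from $\cF_0$, we now apply the following two operations for as long as either of them deletes something:
\begin{itemize}
\item if fewer than a quarter of the original members of some class remain, delete them;
\item if, for some $z\in\partial U$ and some embedding of $S_U-z$, fewer than $M$ of its extensions to $S_U$ remain, delete them.
\end{itemize}
The first operation deletes at most $|\cF_0|/4$ embeddings in total. The second deletes at most $sMn(K\delta)^{e_U-1}$, which is also at most $|\cF_0|/4$ for $C_0$ sufficiently large. The remaining family $\cF$ therefore has at least $cn\delta^{e_U}$ members, where $c:=(4K)^{-s}/2$. It satisfies (F1) by construction and, by~\eqref{eq:pin}, it satisfies (F3) with $L:=L_s^s$.

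To verify (F2), note that any class which meets $\cF$ contains at least $L_{|U|}/4=Ms^2L_{|U|-1}^s$ members of $\cF$. By~\eqref{eq:pin}, for each $\psi$ in this class, there are at most $s^2L_{|U|-1}^s$ embeddings $\psi'$ in the class with $\psi(U)\cap\psi'(U)\neq\emptyset$. We may therefore choose $\psi_1,\dots,\psi_M$ greedily.
\end{proof}

\section{Lengthening the boundary}\label{sec:length}

The boundary of the patch given by Proposition~\ref{prop:flex} may lie in the middle of some subdivided edges. In this short section, we show that flexibility allows us to push each boundary vertex outwards by any prescribed distance. Simply attaching a path to a boundary vertex would not be enough, since all of our copies would then share that path. Instead, we take the new boundary from one member of the family and build the extra paths out of pieces of other members.

Given a patch $U$ in $S$ and a vector $\ell=(\ell_z)_{z\in\partial U}$ of integers with $0\leq\ell_z\leq k$, let $S_U^{\ell}$ be the tree obtained from $S_U$ by attaching a pendant path of length $\ell_z$ at each $z\in\partial U$. We denote the far end of this path by $z^+$, so that $z^+=z$ when $\ell_z=0$.

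\begin{lemma}\label{lem:length}
Let $U$ be a patch in $S$ for which the vertices $z^-$, $z\in\partial U$, are distinct and let $\cF$ be an $M$-flexible family of embeddings of $S_U$ into $G$. Fix $\varphi\in\cF$ and a vector $\ell$ as above and set
\[
r_z:=\begin{cases}\varphi(z)&\text{if $\ell_z$ is even,}\\ \varphi(z^-)&\text{if $\ell_z$ is odd.}\end{cases}
\]
Then, for any $Y\subseteq V(G)$ with $|Y|\leq M-(k+3)s$, there is an embedding of $S_U^\ell$ into $G$ which maps $z^+$ to $r_z$ for each $z\in\partial U$ and maps no other vertex into $Y$.
\end{lemma}

\begin{proof}[\bf{Proof}]
We will choose a sequence of members of $\cF$, beginning with $\varphi$. At any stage, call a vertex of $G$ \emph{fresh} if it lies neither in $Y$ nor in the image of an embedding chosen so far. Our plan is to construct $\varphi_0,\varphi_1,\ldots\in\cF$ while maintaining pairwise disjoint paths $P_z$, $z\in\partial U$, such that, once $\varphi_i$ has been chosen,
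\begin{itemize}
\item $P_z$ runs from $r_z$ to $\varphi_i(z)$ and has no vertex in $Y$, except possibly $r_z$;
\item the length of $P_z$ is at most $\ell_z$ and has the same parity as $\ell_z$.
\end{itemize}

To obtain $\varphi_0$, start from $\varphi$ and use (F1) to move the vertices $z$ with $\ell_z$ odd, one at a time, to fresh vertices. If $\ell_z$ is odd, let $P_z$ be the edge from $r_z=\varphi_0(z^-)$ to $\varphi_0(z)$. If $\ell_z$ is even, let $P_z$ be the single vertex $r_z=\varphi_0(z)$. These paths are disjoint, because $\varphi_0$ is injective and the vertices $z^-$ are distinct.

Suppose now that $\varphi_i$ has been chosen and that the set $Z$ of those $z$ for which $P_z$ is shorter than $\ell_z$ is non-empty. By (F2), there is a member of $\cF$ which agrees with $\varphi_i$ on $\partial U$ and maps all of $U$ to fresh vertices. Starting from this embedding, use (F1) to move the vertices of $Z$, one at a time, to fresh vertices and call the result $\varphi_{i+1}$. For each $z\in Z$, the vertex $\varphi_{i+1}(z^-)$ is adjacent to both $\varphi_i(z)$ and $\varphi_{i+1}(z)$, so we may extend $P_z$ by appending $\varphi_{i+1}(z^-)$ and then $\varphi_{i+1}(z)$. The appended vertices were fresh and, as the $z^-$ are distinct, no two of them coincide. For $z\notin Z$, we have $\varphi_{i+1}(z)=\varphi_i(z)$ and we leave $P_z$ unchanged. Both of the required properties are therefore preserved.

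The process stops at some $\varphi_h$ with $h\leq k/2$, at which point each $P_z$ has length exactly $\ell_z$. A final application of (F2) gives $\psi\in\cF$ which agrees with $\varphi_h$ on $\partial U$ and maps $U$ to fresh vertices. Together with the paths $P_z$, this gives the required embedding of $S_U^\ell$.

It only remains to note that all of these choices are possible. Whenever a choice is made, every vertex which is not fresh lies in $Y$ or in the image of one of $\varphi,\varphi_0,\dots,\varphi_h$, so there are at most $|Y|+(k/2+2)s<M$ such vertices. On the other hand, (F1) offers $M$ distinct vertices and (F2) offers $M$ disjoint sets.
\end{proof}

\section{Bounds for the extremal number}

\subsection{The upper bound}

We will need two standard results. The first is a regularisation lemma which goes back to Erd\H{o}s and Simonovits. The form below follows from~\cite[Proposition~2.7]{JS}.

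\begin{lemma}\label{lem:reg}
For any $0<\varepsilon<1$, there exists $K\geq1$ such that, for any $C\geq1$ and $N$ sufficiently large, every $N$-vertex graph with at least $CN^{1+\varepsilon}$ edges has a non-empty subgraph which, if $n$ denotes its number of vertices, has at least $\frac{2C}{5}n^{1+\varepsilon}$ edges and maximum degree at most $K$ times its minimum degree.
\end{lemma}

The second is a weak form of the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST}.

\begin{lemma}\label{lem:KST}
For any $\gamma>0$ and any positive integer $t$, there exists $D$ such that the following holds for all $D_1,D_2\geq D$. If $|A|\leq D_1$, $|B|\leq D_2$ and $E\subseteq A\times B$ has at least $\gamma D_1D_2$ elements, then there are disjoint $t$-element sets $A'\subseteq A$ and $B'\subseteq B$ with $A'\times B'\subseteq E$.
\end{lemma}

Here $A$ and $B$ may intersect. To make $A'$ and $B'$ disjoint, one first finds sets of sizes $t$ and $2t$.

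\begin{proof}[\bf{Proof of Theorem~\ref{thm:patch}}]
Each member of $\cP(T,p)$ has a homomorphism to $T$ and so is bipartite. Fix any one of them, say $H$, and set $m:={\rm v}(H^{(k)})$ and $M:=(m+k+3)s$. Note that $m\geq p$.

By Lemma~\ref{lem:reg} with $\varepsilon=\alpha/k$, it suffices to find a member of $\cP(T,p)^{(k)}$ in every $n$-vertex graph $G$ with all degrees between $\delta$ and $K\delta$, where $K$ is fixed and $\delta\geq Cn^{\alpha/k}$ for a constant $C$ of our choosing. Let $c$, $L$ and $C_0$ be given by Proposition~\ref{prop:flex}. We take $C\geq C_0$ to be sufficiently large in terms of all the other constants, so that $\delta\geq C$ is also large. Let $U$ and $\cF$ be the patch and the $M$-flexible family supplied by the proposition. There are three cases.

\medskip
\noindent\emph{Case 1: there are distinct $y,z\in\partial U$ with $y^-=z^-$.}
Write $u$ for this common neighbour and call a pair of distinct vertices of $G$ \emph{rich} if they have at least $M$ common neighbours. By (F2), the pair $\varphi(y),\varphi(z)$ is rich for every $\varphi\in\cF$. Each triple $(\varphi(y),\varphi(u),\varphi(z))$ arises from at most $(K\delta)^{e_U-2}$ members of $\cF$, so there are at least $cK^{-s}n\delta^2$ such triples. Hence, there is a vertex $w$ whose neighbourhood contains at least $cK^{-s}\delta^2$ ordered rich pairs.

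Since $|N(w)|\leq K\delta$, Lemma~\ref{lem:KST} implies that the graph of rich pairs contains $K_{m,m}$. As $k$ is even, we may form the graph $H^{(k/2)}$. It is bipartite and has at most $m$ vertices, so there is a copy of it whose edges are all rich pairs. Because $M\geq m$, we can greedily replace these edges with internally disjoint paths of length two in $G$ whose middle vertices avoid the copy. This gives $H^{(k)}$.

\medskip
In the remaining two cases, we assume that the vertices $z^-$ are distinct, so that Lemma~\ref{lem:length} applies.

\medskip
\noindent\emph{Case 2: $U$ contains no vertex of $T$.}
Then $U$ lies in the interior of one subdivided edge, so $S_U$ is a path $x_0x_1\cdots x_j$ with $\partial U=\{x_0,x_j\}$ and $j\leq k$. Since $x_0^-\neq x_j^-$, we also have $j\geq3$. Let $i\in\{0,1\}$ have the same parity as $k-j$ and consider
\[
E:=\{(\varphi(x_i),\varphi(x_j)):\varphi\in\cF\}.
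\]
If we set $\ell_{x_0}=k-j$ and $\ell_{x_j}=0$, then $S_U^\ell$ is a path of length $k$. Lemma~\ref{lem:length} therefore shows that every pair in $E$ is joined by a path of length $k$ whose interior avoids any prescribed set of at most $m$ vertices. If $E$ contains $A'\times B'$ for two disjoint $m$-element sets $A'$ and $B'$, we can place the two sides of $H$ in these sets and add the paths one at a time to obtain $H^{(k)}$. It thus suffices to find $A'$ and $B'$.

Since $i+1\leq j-1$, the vertex $x_{i+1}$ lies in $U$. By averaging, there is a vertex $w$ such that at least $c\delta^j$ members of $\cF$ map $x_{i+1}$ to $w$. For each of them, $\varphi(x_i)$ lies in $A:=N(w)$ and $\varphi(x_j)$ lies in the set $B$ of ends of walks of length $j-i-1$ from $w$. Moreover, each pair in $A\times B$ arises from at most $(K\delta)^iL$ of these embeddings. Indeed, there are at most $(K\delta)^i$ choices for $\varphi(x_0)$ and then (F3) applies with $u=x_{i+1}$. Therefore,
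\[
|A|\leq K\delta,\qquad |B|\leq(K\delta)^{j-i-1}\qquad\text{and}\qquad |E\cap(A\times B)|\geq\frac{c}{K^jL}\,(K\delta)^{j-i}.
\]
As $j-i-1\geq1$ and $\delta$ is sufficiently large, Lemma~\ref{lem:KST} gives the required sets.

\medskip
\noindent\emph{Case 3: $W:=U\cap V(T)$ is non-empty.}
Since $U$ is connected, it contains the path in $S$ between any two of its vertices. Thus, $W$ is a patch in $T$ and $U$ contains every subdivided edge with both ends in $W$. If $uv$ is an edge of $T$ with $u\in W$ and $v\notin W$, then $U$ meets the corresponding path in a proper initial segment starting at $u$. This path therefore contains exactly one vertex $z\in\partial U$ and we let $\ell_z$ be the distance from $z$ to $v$. Every vertex of $\partial U$ arises in this way. With this choice of $\ell$, we may identify $S_U^\ell$ with the subdivision of the subtree of $T$ formed by the edges meeting $W$, the vertices $z^+$ being the neighbours of $W$ in $T-W$.

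Fix $\varphi\in\cF$ and apply Lemma~\ref{lem:length} $p$ times with this $\varphi$, each time taking $Y$ to be the union of the images found so far. This is permitted, since $|Y|\leq ps\leq ms$. We obtain $p$ embeddings of $S_U^\ell$ which agree on the vertices $z^+$ and are otherwise pairwise disjoint. The rest of $S$ consists of pendant trees attached at the vertices $z^+$. As $\delta\geq(p+1)s$, we can greedily embed one copy of these trees, attached at the vertices $r_z$ and avoiding all other vertices used so far. The result is a copy of $(T_W^p)^{(k)}$, which completes the proof.
\end{proof}

\subsection{The lower bound}

Recall that, by the theorem of Bukh and Conlon~\cite{BC}, any balanced rooted tree $T$ satisfies $\ext(n,\cT^p)=\Theta(n^{1+\alpha(T)})$ for all sufficiently large $p$. To deduce Corollary~\ref{cor:tight}, we only need to check that subdividing preserves balance.

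\begin{proof}[\bf{Proof of Corollary~\ref{cor:tight}}]
Note that $\alpha(S)=(|R|-1)/(kb)=\alpha/k$. Let $X$ be a set of unrooted vertices of $S$, consisting of $x$ vertices of $T$ and $y$ subdividing vertices, and let $q$ be the number of edges of $T$ whose corresponding paths meet $X$. Then $y\leq(k-1)q$ and, since $T$ is balanced, $x\leq(1-\alpha)q$. If one of these $q$ paths has $i$ interior vertices in $X$, then at least $i+1$ of its edges are incident with $X$. Hence, the number $e_X$ of edges of $S$ incident with $X$ is at least $y+q$. Since $q\geq(y+q)/k$,
\[
|X|=x+y\leq y+q-\alpha q\leq\Big(1-\frac{\alpha}{k}\Big)(y+q)\leq(1-\alpha(S))\,e_X,
\]
so $S$ is balanced. Writing $\cS^p$ for the $p$th power of $S$, we have $(\cT^p)^{(k)}\subseteq\cS^p$. Therefore, for $p$ sufficiently large,
\[
\ext\big(n,(\cT^p)^{(k)}\big)\geq\ext(n,\cS^p)=\Omega\big(n^{1+\alpha/k}\big).
\]
The matching upper bound is Theorem~\ref{thm:main}.
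\end{proof}

\section{Concluding remarks}

The assumption that $k$ is even was used only in Case~1 of the proof of Theorem~\ref{thm:patch}. In that case, (F2) produces a copy of $K_{2,M}$. Since $M$ may be taken as large as we please, the same proof shows that
\[
\ext\big(n,\cP(T,p)^{(k)}\cup\{K_{2,t}\}\big)=O\big(n^{1+\alpha(T)/k}\big)
\]
for all $k\geq2$ and all $t$. It would be interesting to know whether $K_{2,t}$ can always be omitted when $k$ is odd.

The main open problem is still~\eqref{eq:KKL} itself. Our argument does not use an upper bound on $\ext(n,H)$ as a black box and it gives no control over which member of $\cP(T,p)^{(k)}$ is found. A natural intermediate step would be to treat the single graph $T^p$ formed by $p$ copies of $T$ which agree on the roots and are otherwise disjoint.

\begin{question}
Suppose that $T$ is a rooted tree with $\ext(n,T^p)=O(n^{1+\alpha(T)})$ for every $p$. Is it true that $\ext(n,(T^p)^{(2)})=O(n^{1+\alpha(T)/2})$ for every $p$?
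\end{question}

When the unrooted vertices of $T$ form a patch, $T^p$ belongs to $\cP(T,p)$. Theorem~\ref{thm:patch} then shows that any construction giving a negative answer must contain the subdivision of $T_U^p$ for some smaller patch $U$.

\end{document}
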